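# Localization-delocalization transition of inertial particles in an arbitrary profile of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly inertial particles gather in a minimum of temperature or turbulence intensity, while strongly inertial ones fly through it and escape. The critical inertia has been found for a parabolic minimum, where the problem is scale invariant. Here we prove that the same number controls minima of any shape, provided inertia is measured by the diffusivity *integrated* from the minimum to the particle. Particles cannot escape if this integral inertia stays below the critical value at large distances, and they can if it stays above by any fixed margin. The same comparison at small distances decides whether they are captured. For profiles whose integral inertia has finite variation, we obtain a necessary and sufficient test for escape, valid even at the critical point, and find the steady concentration up to a bounded factor. The results hold for a symmetric minimum and for elastic and inelastic walls, and involve no expansion in weak or strong inertia.

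---

Particles suspended in inhomogeneous turbulence drift towards the places where the fluid is calm, an effect known as turbophoresis [1]. Belan, Fouxon and Falkovich [2] found that the drift does not always end in accumulation. For the diffusivity $\kappa(z)=\mu z^2$ and the Stokes time $\tau$, particles leave the minimum when $I=(\mu\tau)^{1/3}$ exceeds a critical value. This is mathematically the path-coalescence transition [3], and the critical line for inelastic walls was computed in [4]. These solutions rest on a closed equation for the ratio of velocity to coordinate, which exists only for the parabola. Other profiles have been treated without friction [5], or as power laws for which either friction or inertia becomes negligible at large distances [2,5,6]. That leaves open the location of the transition in a general profile, where the two compete.

Here we find it by an exact comparison of an arbitrary profile with the parabolic one. We then resolve the critical region and describe the concentration of localized particles.

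Consider a particle with coordinate $z\ge0$ and velocity $v$, driven by Stokes drag in a short-correlated flow. Its probability density obeys

$$\partial_t\rho=-v\,\partial_z\rho+\gamma\,\partial_v(v\rho)+\gamma^2\kappa(z)\,\partial_v^2\rho,\qquad \gamma=1/\tau. \tag{1}$$

We assume only that $\kappa$ is smooth and positive for $z>0$ and bounded near $z=0$. At the wall $v\to-ev$. The case $e=1$ also describes a symmetric minimum without a wall. We take $\exp(-\pi/\sqrt3)<e\le1$, which is the whole range where the parabolic model has a transition [4]. Its lower end is the threshold of inelastic collapse without friction [7].

A trajectory has three possible fates. It *escapes* if $z+\tau|v|\to\infty$, which allows it to keep hitting the wall at ever higher speeds. It is *captured* if $z+\tau|v|\to0$. Either may take a finite or an infinite time, and we do not continue the motion afterwards. Otherwise the trajectory is *recurrent*: it returns forever to every open region of phase space. We call a fate possible if its probability is positive for every initial state other than rest at the wall, and impossible if that probability is always zero.

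Let us introduce the integral inertia

$$I(z)=\left[\frac{3\tau}{z^3}\int_0^z\kappa(z')\,dz'\right]^{1/3}. \tag{2}$$

For the parabola it is the constant $(\mu\tau)^{1/3}$, whose critical value $I_c(e)$ is the root of [4]

$$-\ln e=\frac{\sqrt\pi}{2}\int_0^\infty\frac{s-I_c^{-1}}{\sqrt s}\exp\left(\frac{s}{4I_c^2}-\frac{s^3}{12}\right)ds. \tag{3}$$

In particular, $1/I_c(1)\approx0.827$. Our first result applies to every profile.

**(A)** *Escape is impossible if $I(z)\le I_c$ for all large $z$, and possible if $\liminf_{z\to\infty}I(z)>I_c$. Capture is impossible if $I(z)\ge I_c$ for all small $z$, and possible if $\limsup_{z\to0}I(z)<I_c$.*

When both fates are impossible, the motion is recurrent. When (A) makes at least one of them possible, their probabilities add up to one. This gives four phases:

| | subcritical at large $z$ | supercritical at large $z$ |
|---|---|---|
| subcritical at small $z$ | all particles are captured | some are captured, the rest escape |
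| supercritical at small $z$ | all are recurrent | all escape |

The profile need not be monotonic, and $I(z)$ need not have a limit. The constant $I_c$ cannot be improved in either direction, as the parabola shows.

We now explain the mechanism, leaving the details to the Appendix. Set $\gamma=1$ and use the variable $p=z+v$, the point where the particle would stop without noise or wall. Between collisions, the mean rate of change of a function of $z$ and $p$ is given by

$$L=\kappa(z)\,\partial_p^2+(p-z)\,\partial_z. \tag{4}$$

Put $y(z)=(3\int_0^z\kappa\,dz')^{1/3}=zI(z)$. For a parabola with inertia $I_1=1/\Gamma$, the equation $LV=0$ becomes

$$y^2V_{pp}+(p-\Gamma y)V_y=0. \tag{5}$$

We seek a solution $V=N^q/q$, or $V=\ln N$ if $q=0$, where $N(y,p)$ is positive, homogeneous of degree one and unchanged by collisions. Writing $\partial_p\ln N=g(x)/y$ with $x=p/y$, we obtain

$$g'+qg^2+(x-\Gamma)(1-xg)=0,\qquad \mathrm{p.v.}\!\int_{-\infty}^{\infty} g\,dx=-\ln e, \tag{6}$$

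with $g=1/x+O(x^{-4})$ at large $|x|$. These conditions select an exponent $q=q_*(I_1)<1$, which has the sign of $I_c-I_1$. Such exponents, the zeros of moment Lyapunov exponents, are familiar for linear random systems [8], including the parabolic model [9]. What we use in addition is that $V_y$ changes sign exactly once: it has the sign of $p+by$, with a constant $b>0$.

Now take any profile and evaluate the same $V$ at $(Y(z),p)$, with a function $Y(z)$ still to be chosen. If $Y^2Y'=A\kappa$, then (4) and (5) give

$$LV=\frac{\kappa}{Y^2}\,\big[(A-1)p-Az+\Gamma Y\big]\,V_Y. \tag{7}$$

The bracket is linear in $p$, so we can make it change sign at the same point as $V_Y$. This requires

$$Y^2\frac{dY}{dz}=\kappa(z)\,\frac{(b+\Gamma)Y}{bY+z}, \tag{8}$$

and leads to the exact identity

$$LV=\frac{\kappa}{Y^2}\;\frac{\Gamma Y-z}{bY+z}\;(p+bY)V_Y,\qquad (p+bY)V_Y\ge0. \tag{9}$$

The sign of $LV$ no longer depends on the velocity. To determine it, note that

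$$(Y^3-y^3)'=3\kappa\,\frac{\Gamma Y-z}{bY+z}. \tag{10}$$

Where $I(z)\le I_1$ we have $z\ge\Gamma y$, so the right-hand side is at most $3\kappa\Gamma(Y-y)/(bY+z)$. By Gronwall's inequality, $Y\le y$ then persists as $z$ grows. Hence $\Gamma Y\le z$ and $LV\le0$. Where $I(z)\ge I_1$, the inequality $Y\ge y$ persists in the same way and $LV\ge0$. A quantity conserved on average in the parabola thus decreases on average in a weaker profile and increases in a stronger one. Appendix III derives (A) from this.

Intuitively, a fast particle crossing a layer $dz$ gains the velocity variance $2\kappa\,dz/|v|$ and loses the speed $dz$ to friction. Both effects accumulate along the flight. Noise therefore builds up speeds of order $y$, friction removes speeds of order $z$, and $I=y/z$ is their ratio.

Let us turn to profiles that approach the critical level or keep crossing it. Define

$$\Phi(z)=\exp\int_1^z q_*\big(I(z')\big)\,\frac{dz'}{z'}. \tag{11}$$

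**(B)** *Let $I(z)$ have finite total variation at large $z$ and a positive limit. Then escape is possible if*

$$\int^\infty\Phi(z)\,\frac{dz}{z}<\infty, \tag{12}$$

*and impossible otherwise. Under the same assumptions at $z\to0$, capture is possible if $\int_0\Phi\,dz/z<\infty$, and impossible otherwise.*

*Suppose instead only that $I$ stays between two positive constants at large $z$ and that its variation over $[z,2z]$ tends to zero. Then escape is possible if $\limsup_{z\to\infty}\ln\Phi/\ln z$ is negative, and impossible if it is positive.*

Condition (12) is a counterpart of Feller's test for one-dimensional diffusions [10], although here the velocity cannot be eliminated. The same function gives the equilibrium concentration $n(z)=\int\rho\,dv$. Below, $\asymp$ means that the ratio of the two sides lies between positive constants.

**(C)** *Let $\kappa$ be nondecreasing, with $\kappa(0)>0$. If $I(z)$ has finite total variation at large $z$ and a positive limit, and (12) fails, then the steady state is unique up to a factor and*

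$$\int_Z^{2Z}n(z)\,dz\asymp\frac1{\Phi(Z)},\qquad Z\to\infty. \tag{13}$$

*It is normalizable exactly when $\int^\infty dz/(z\Phi)<\infty$. With no assumption on the variation, if $0<\mathrm{const}\le I(z)\le I_1<I_c$ at large $z$, the steady state is normalizable and the left-hand side of (13) is $O(Z^{-q_*(I_1)})$.*

At finite inertia, (13) replaces the local-equilibrium law $n\propto1/\kappa$. For quadratic growth of $\kappa$, that law would correspond to $q_*=1$. Since $q_*<1$, the true tail is always heavier.

Consider some examples. For the regularized minimum $\kappa=\mu(z^2+r^2)$, treated in limiting cases in [2], we have $I^3(z)=\mu\tau(1+3r^2/z^2)$. For every $r>0$ the transition is at $\mu\tau=I_c^3$. Below it there is a normalizable state with the tail $z^{-1-q_*}$ in the sense of (13), as expected from the theory of linear systems with additive noise [8,9]. At the transition the particles are recurrent, but the state is not normalizable. Above it they all escape.

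For the layered profile $\kappa=\mu z^2(1+\delta\cos kz)$ with $0<\delta<1$, the local inertia parameter of [2], built on the length $\kappa/\kappa'$, is unbounded. Yet $I(z)\to(\mu\tau)^{1/3}$, so the escape threshold does not move.

For $\kappa=\mu z^m$ with $m>2$, identical particles released from the same state split into a captured and an escaping fraction. For $0\le m<2$ they are all recurrent.

Finally, take a nondecreasing profile with $\kappa(0)>0$ and $I(z)=I_c+a/\ln z$ at large $z$. Then $\Phi\asymp(\ln z)^{-\chi a}$, where $\chi=-q_*'(I_c)>0$ is given by (21). The transition splits in two. There is a normalizable state for $\chi a<-1$, recurrence without such a state for $|\chi a|\le1$, and escape for $\chi a>1$. A similar window occurs for random walks with vanishing drift [11].

Statements (A) and (B) also cover a smooth positive friction coefficient $\gamma(z)$ with $\int^\infty\gamma\,dz=\infty$. One measures distance by $\int_0^z\gamma\,dz'$ and uses

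$$I^3(z)=3\int_0^z\gamma^2\kappa\,dz'\Big/\left(\int_0^z\gamma\,dz'\right)^3.$$

Profiles whose integral inertia keeps crossing $I_c$ without varying slowly remain unclassified. Our results also concern the model (1), which omits gravity and the finite correlation time of the flow.

## APPENDIX

## I. General relations

The substitution $dz\to\gamma\,dz$, $dt\to\gamma\,dt$, $\kappa\to\gamma\kappa$ makes the friction coefficient equal to one, whether or not it depends on $z$. The equations of motion become

$$dz=(p-z)\,dt,\qquad dp=\sqrt{2\kappa(z)}\,dW,$$

with $p\to-ep$ at the wall. We use the coordinate $w=\int_0^z\kappa\,dz'$ of [2,5] and the clock $ds=\kappa\,dt$. Then

$$dp=\sqrt2\,dB,\qquad dw=[p-z(w)]\,ds, \tag{14}$$

where $B$ is a Brownian motion. The function $z(w)$ is continuous and increasing. Therefore two solutions, possibly with different functions $z_1(w)$ and $z_2(w)$, satisfy between collisions

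$$\frac{d}{ds}|w_1-w_2|\le|p_1-p_2|+\sup_w|z_1(w)-z_2(w)|, \tag{15}$$

with the supremum taken over the range visited. The trajectory is thus unique and depends continuously on $B$, on the initial state and on the profile.

Our phase space is the half-plane $z\ge0$ without the origin, and compactness refers to this space. Within a compact set, collisions are transversal. They cannot accumulate there, because $p$ must change sign between two of them. This defines the motion up to the limit of the exit times from an exhausting sequence of compact sets.

*Accessibility.* Any nonempty open set is reached from any compact set with probability bounded below. Indeed, two interior states can be joined by a smooth curve $z(t)>0$, and this curve is generated by some path $B$. Every uniform neighborhood of that path has positive probability, and (15) applies. A state at or near the wall moves into the interior, after at most one collision, if $B$ stays nearly constant for a short time. A finite covering makes the bound uniform.

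By Lévy's zero-one law, a trajectory that keeps returning to some compact set therefore visits every open set infinitely often. Any other trajectory tends to the origin or to infinity. It cannot jump between these two ends, since a collision changes $|p|$ only by the factor $e$. This proves the division into three fates.

We use two standard Lyapunov-function arguments [12]. A function with $LV\le0$ that is unchanged by collisions is a local supermartingale. Let $V$ have this property in a neighborhood of one of the two ends.

(a) Suppose $V$ is bounded below, and unbounded along every trajectory tending to that end. Then the end is impossible, because a local supermartingale that is bounded below stays finite and converges.

(b) Suppose $V$ is positive, tends to zero at that end, and is at least $c>0$ where the trajectory leaves the neighborhood. Then the probability of ever leaving is at most $V/c$, evaluated at the initial state. A trajectory that never leaves is not recurrent, so it tends to the end. This has probability above $1/2$ on an open set, and accessibility makes the end possible. The zero-one law then excludes recurrence.

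## II. Quadratic case

For later use we add a source to (6):

$$g'+qg^2+(x-\Gamma)(1-xg)=-\frac{\eta}{1+x^2},\qquad J=\mathrm{p.v.}\!\int g\,dx. \tag{16}$$

Let $U=x^3/3-\Gamma x^2/2$. Fix a smooth odd function $k(x)$ equal to $1/x$ for $|x|\ge1$, and write $g=k+h$, so that $J=\int h\,dx$. We use the norm

$$\|h\|=\sup\,[(1+x^4)|h|+(1+x^2)|h'|].$$

The differential equation in (16) defines a polynomial map of $(h,q,\Gamma,\eta)$ into continuous functions $\psi$ with the norm $\sup(1+x^2)|\psi|$. Its linearization is $h\mapsto h'-(U'-2qg)h$, with the inverse

$$\psi\mapsto-\int_x^\infty\exp\Big[U(x)-U(t)+2q\int_x^tg\Big]\psi(t)\,dt. \tag{17}$$

The inverse is bounded. Indeed, $U'\sim x^2$, and l'Hôpital's rule shows that it turns a tail $x^{-2}$ into $-x^{-4}$ at both infinities. The homogeneous solution grows at $+\infty$, so the linearization has no kernel. The same observation, applied to the difference of two solutions of (16), shows that $g$ is unique.

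By the implicit function theorem, every solution continues analytically to nearby $(q,\Gamma,\eta)$. Taking $\psi=-g^2$ in (17) gives $\partial_qg>0$, and hence $\partial_qJ>0$.

*The critical line.* At $q=\eta=0$ the solution is

$$g_0(x)=\int_0^\infty(x+s-\Gamma)\exp[U(x)-U(x+s)]\,ds.$$

With $X=x+(s-\Gamma)/2$, the exponent equals $-sX^2+\Gamma^2s/4-s^3/12$. Gaussian integration over $x$ gives

$$J_0(\Gamma)=\frac{\sqrt\pi}{2}\int_0^\infty(s-\Gamma)E(s)\,ds,\qquad E=s^{-1/2}\exp\Big(\frac{\Gamma^2s}{4}-\frac{s^3}{12}\Big).$$

Thus $J_0=-\ln e$ is the known line (3). Using $\int_0^\infty(sE)'ds=0$, we find

$$J_0'(\Gamma)=-\frac{\sqrt\pi}{8}\int_0^\infty\big[2+s(s-\Gamma)^2\big]E\,ds<0. \tag{18}$$

So $J_0$ decreases from $J_0(0)=\pi/\sqrt3$ to $-\infty$, and (3) has exactly one positive root.

*The exponent.* Keep $\eta=0$ and continue the solution from $q=0$. The difference $d=g-g_0$ obeys

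$$d(x)=q\int_x^\infty\exp\Big[U(x)-U(t)+q\int_x^t(2g_0+d)\Big]g_0^2(t)\,dt. \tag{19}$$

It has the sign of $q$, so $\int|d|\,dx=|J-J_0|$. While $q$ and $J$ remain bounded, (19) bounds $\|d\|$ and (17) bounds $\|\partial_qg\|$. The branch can therefore end at a finite $q$ only if $|J|\to\infty$.

If the branch extends to $q\to-\infty$, then (19) gives $|d|\ge c|q|$ on an interval where $g_0<0$. So $J\to-\infty$ at the lower end in either case.

For the upper end, put $\omega=1-xg$. Equation (16) gives

$$\omega'=(U'-qg)\,\omega-(1-q)g,\qquad\omega(0)=1. \tag{20}$$

At $q=1$ this forces $\omega$ to grow at $+\infty$, whereas $\omega=O(|x|^{-3})$. The branch therefore never reaches $q=1$, and $J\to+\infty$ at its upper end.

It follows that $J=-\ln e$ at exactly one point $q_*<1$ of the branch. This point is analytic in $I=1/\Gamma$, and by (18) it has the sign of $I_c-I$. Its slope at $I_c$ is $-\chi$, where

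$$\chi=\frac{|J_0'(\Gamma)|}{I_c^2\iint_{t>x}\exp[U(x)-U(t)]\,g_0^2(t)\,dt\,dx}\,,\qquad\Gamma=1/I_c. \tag{21}$$

*The function $N$.* Set $\ln N=\ln y+f(p/y)$, where $f'=g$ and $f(x)-\ln x\to0$ at $+\infty$. Then $N\asymp|p|+y$. Since $f(x)-f(-x)\to J=-\ln e$, on the wall we have $N=p$ for $p>0$ and $N=e|p|$ for $p<0$. Collisions therefore leave $N$ unchanged. The relations

$$V_{pp}=N^q(g'+qg^2)/y^2,\qquad V_y=N^q\omega/y$$

show that (6) implies (5).

*The single sign change.* At a zero of $\omega$ we have $g=1/x$, so (20) gives $\omega'=-(1-q)/x$. Every zero with $x>0$ is a downward crossing, and every zero with $x<0$ is an upward one. Each half-line thus contains at most one zero.

At large $|x|$, equation (16) reads $h'-U'h\sim(1-q)/x^2$. Hence $h\sim-(1-q)/x^4$ and $\omega\sim(1-q)/x^3$. Together with $\omega(0)=1$, this excludes a positive zero and gives exactly one negative zero $x=-b$. So $V_y$ has the sign of $p+by$.

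## III. Arbitrary profile

Fix $I_1=1/\Gamma$ and $q=q_*(I_1)$. We need solutions of (8) when the inequality between $I(z)$ and $I_1$ is known only near one end. All our choices have $Y(0)=0$, so $V(Y(z),p)$ is unchanged by collisions.

*Large distances.* Suppose $I(z)\le I_1$ for $z\ge z_0$. On $[0,z_0]$ take $Y^3=Ay^3$ with $A=1/2$, and for $z>z_0$ solve (8). The solution is global because the last factor in (8) lies between $0$ and $1+\Gamma/b$. Since $Y(z_0)<y(z_0)$, equations (9) and (10) give $LV\le0$ for $z>z_0$.

For $z<z_0$ and $|p|$ above some $p_0$, the bracket in (7) has the sign of $(A-1)p$, while $V_Y$ has the sign of $p$. Thus $LV\le0$ everywhere outside the box $z\le z_0$, $|p|\le p_0$. The jump of $Y'$ at $z_0$ adds no term to Itô's formula, since $z(t)$ has finite variation.

If instead $I(z)\ge I_1$ for $z\ge z_0$, the choice $A=2$ gives $LV\ge0$ outside such a box.

For $I(z)\le I_c$, take $I_1=I_c$, so that $V=\ln N$. It is bounded below outside the box and tends to infinity with $|p|$. An escaping trajectory has unbounded $|p|$, because $\dot z=p-z$. By (a), escape is impossible.

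For $\liminf I>I_c$, choose $I_1$ between these two numbers. Then $q<0$, and $-V=N^q/|q|$ is a positive supermartingale outside the box. It vanishes at infinity because $Y\ge y\ge I_1z$ for $z\ge z_0$. By (b), escape is possible.

*Small distances.* Suppose one of the two inequalities holds on $(0,z_0]$. Solve (8) with $Y(z_n)=y(z_n)$ and let $z_n\to0$. Each solution has the required position relative to $y$ and obeys

$$Y^3\le(1+\Gamma/b)\,y^3,\qquad (Y^2)'=\frac{2(b+\Gamma)\kappa}{bY+z}.$$

The last expression lies between positive constants on each compact subinterval of $(0,z_0]$. A subsequence therefore converges to a solution with $Y(0)=0$ and $Y>0$ for $z>0$. For this solution $LV$ has the required sign throughout $z<z_0$.

We work in the box $z<z_0$, $|p|<1$. If $I(z)\ge I_c$, take $I_1=I_c$ and apply (a) to $-\ln N$. Capture is then impossible. If $I(z)\le I_1<I_c$, then $q>0$ and (b) applies to $N^q$, so capture is possible. This proves (A).

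## IV. Slowly varying inertia

We now let the parameters of the reference parabola change with scale. The source $\eta$ will absorb the resulting errors.

Let $\alpha=(\Gamma,\eta)$, with $\Gamma$ in a compact subinterval of $(0,\infty)$ and $|\eta|$ small. Since $\partial_qJ>0$, the condition $J=-\ln e$ defines a smooth function

$$q(\alpha)=q_*(1/\Gamma)+O(\eta).$$

Let $\lambda(y,p;\alpha)$ be the corresponding $\ln N$. Put $R=(p^2+y^2)^{1/2}$ and $\xi=\ln R$. Equation (16) becomes

$$\lambda_{pp}+q(\alpha)\lambda_p^2+(p-\Gamma y)\,y^{-2}\lambda_y=-\eta/R^2. \tag{22}$$

Smooth dependence in the norm $\|h\|$ gives, uniformly in $\alpha$,

$$\begin{gathered}\lambda-\xi=O(1),\qquad\lambda_{\alpha\alpha}=O(1),\qquad\lambda_p,\ \lambda_{p\alpha}=O(R^{-1}),\\ y^{-2}\lambda_y=O(R^{-3}),\qquad\lambda_\alpha=O(y^3/R^3).\end{gathered} \tag{23}$$

The last bound uses $\lambda_\alpha=-\int_x^\infty\partial_\alpha h$ and $\int_{-\infty}^\infty\partial_\alpha h=0$, which holds because $J$ is fixed.

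Consider large distances. Write $\Gamma(l)=z/y$ for the actual profile, with $l=\ln y$, and extend this function by a constant outside the range where the assumptions of (B) hold. Let $\tilde\Gamma$ be its convolution with a smooth probability density supported in $[-1,1]$. For $0<\theta<1$ define

$$\epsilon(\xi)=\frac1{\cosh\theta\xi}+\int\frac{|d\Gamma(l)|}{\cosh\theta(\xi-l)}.$$

Under either assumption of (B), $\epsilon\to0$ at infinity. If the total variation is finite, $\epsilon$ is also integrable. With constants independent of $\theta$, for large $R$ we have

$$|\epsilon'|,\,|\epsilon''|\le\theta\epsilon,\qquad |\tilde\Gamma-\Gamma|,\,|\tilde\Gamma'|,\,|\tilde\Gamma''|\le C\epsilon,\qquad|\tilde\Gamma(\xi)y-z|\le C\epsilon(\xi)R. \tag{24}$$

For the last inequality, the variation of $\Gamma$ over $[l-1,\xi+1]$ is at most $C\epsilon(\xi)\exp(\xi-l)=C\epsilon R/y$. Bounded values of $z$ are covered by $\epsilon\ge1/R$.

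Now choose

$$\alpha(\xi)=\big(\tilde\Gamma(\xi),\ \pm M\epsilon(\xi)\big),\qquad\Lambda_\pm=\lambda\big(y,p;\alpha(\xi)\big).$$

Collisions do not change $\Lambda_\pm$, because the wall values of $\lambda$ are independent of $\alpha$. Define increasing functions $S_\pm(l)$ by $S_\pm''/S_\pm'=q(\alpha(l))$. Since $L/\kappa=\partial_p^2+(p-z)y^{-2}\partial_y$,

$$\frac{LS_\pm(\Lambda_\pm)}{\kappa S_\pm'(\Lambda_\pm)}=\partial_p^2\Lambda_\pm+q(\alpha(\Lambda_\pm))(\partial_p\Lambda_\pm)^2+(p-z)y^{-2}\partial_y\Lambda_\pm.$$

This differs from the left-hand side of (22) in three ways, each controlled by (23) and (24):

1. Replacing $\tilde\Gamma y$ by $z$ contributes $O(\epsilon/R^2)$.
2. Derivatives acting on $\alpha(\xi)$ contribute $O((|\alpha'|+|\alpha''|)/R^2)$. Here we use $|p-z|\le CR$, $\partial_y\xi=y/R^2$ and $|\alpha'|\le1$, valid for large $R$.
3. Replacing $q(\alpha(\xi))$ by $q(\alpha(\Lambda_\pm))$ contributes $O((1+\theta M)\epsilon/R^2)$, since $\Lambda_\pm-\xi$ is bounded.

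Therefore

$$LS_\pm(\Lambda_\pm)=\kappa S_\pm'(\Lambda_\pm)\,\frac{\epsilon(\xi)}{R^2}\,\big[\mp M+O(1+\theta M)\big], \tag{25}$$

where the implied constant does not depend on $\theta$ or $M$. Take $\theta$ small, then $M$ large, and then $R$ so large that $M\epsilon$ is small. In that region $S_+(\Lambda_+)$ is a local supermartingale and $S_-(\Lambda_-)$ is a local submartingale.

If $S_+(\infty)=\infty$, argument (a) excludes escape. If $S_-(\infty)<\infty$, argument (b) applied to $S_-(\infty)-S_-(\Lambda_-)$ makes escape possible.

It remains to compare $S_\pm'$ with $\Phi$. We have $dl=dz/z+dI/I$, and $\int q_*(I)\,dI/I$ is bounded on the range of $I$. Hence

$$\ln S_\pm'(l)=\ln\Phi(z)+O\Big(1+\int_0^l\epsilon\Big). \tag{26}$$

For finite total variation the error is bounded. Also, $l-\ln z$ is bounded and $\Phi$ changes by a bounded factor over each octave. Both $S_\pm(\infty)$ are then finite exactly when (12) holds. Under the weaker assumption of (B) the error is $o(l)$, which gives the statement about $\limsup\ln\Phi/\ln z$.

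Near the wall the same construction applies with $\xi\to-\infty$. Since $y\le R$, only small $z$ enter (24). If $\int_0\Phi\,dz/z$ converges, apply (b) to $S_+(\Lambda_+)-S_+(-\infty)$. If it diverges, apply (a) to $-S_-(\Lambda_-)$. This proves (B).

## V. Steady state

Under the assumptions of (C), $I(z)\to\infty$ at the wall, so capture is impossible. Escape is impossible as well, and the motion is recurrent.

Fix a large level $\xi_0$ and a large constant $D$. Divide the trajectory into cycles, each going from $\xi\le\xi_0$ to $\xi\ge\xi_0+D$ and back. The cycles start in a compact set. The operator (4) satisfies Hörmander's bracket condition for $z>0$, so there is a smooth local transition density [13]. Together with accessibility, this gives Harris recurrence and a stationary law for the starting states of the cycles. The invariant measure is then unique up to a factor and is proportional to the mean occupation time per cycle [12,14]. The bounds below are uniform in the starting state.

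*Number of visits.* Assume first that $I$ has finite variation, and write $S=S_+$. Let the particle start at a level $\xi$ between $\xi_1\ge\xi_0$ and $\xi_2$, at distance at least $D$ from both. Optional stopping for $S_\pm(\Lambda_\pm)$ gives

$$P(\xi_2\text{ first})\asymp\frac{S(\xi)-S(\xi_1)}{S(\xi_2)-S(\xi_1)},\qquad P(\xi_1\text{ first})\asymp\frac{S(\xi_2)-S(\xi)}{S(\xi_2)-S(\xi_1)}. \tag{27}$$

Here we used $S_-'\asymp S_+'$. The constant $D$ absorbs the bounded differences $\Lambda_\pm-\xi$ and the jumps of $\xi$ at collisions.

A visit to the level $l$ begins when $|\xi-l|\le D$ and ends when $|\xi-l|\ge D'$, with a fixed $D'\ge2D$. By (27), a cycle contains a visit with probability $\asymp1/[S(l)-S(\xi_0)]$.

Each visit ends on the lower side with probability bounded below. In that case the cycle finishes without another visit with probability $\asymp S'(l)/[S(l)-S(\xi_0)]$. A visit ending on the upper side is always followed by another. Summing the geometric series, we find

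$$\text{mean number of visits per cycle}\asymp1/S'(l). \tag{28}$$

*Duration of a visit.* In a box $z,|p|\le H$, consider

$$G=zp-z^2/2+3H^2\exp(p/H).$$

It satisfies $|G|\le10H^2$ and $LG\ge v^2+\kappa$, and collisions increase it. For the exit time $T$ from the box, Dynkin's formula gives

$$\Big\langle\int_0^T(v^2+\kappa)\,dt\Big\rangle\le20H^2. \tag{29}$$

Since $\kappa\ge\kappa(0)>0$, bounded regions have finite mean exit times and finite mass. Monotonicity also gives $\kappa\ge y^3/3z$, so $v^2+\kappa\ge cR^2$ at large $R$. By (29), the mean duration of a visit is bounded uniformly in $l$.

*Time in the layer $Z\le z\le2Z$.* This layer is covered by visits to the levels $l=\ln Z+j$ with $j=0,1,\dots$ For large $j$, apply Dynkin's formula to $p\min(z,2Z)$. This function vanishes at the wall and is $O(Z^2\exp j)$ during the visit. Its drift is $vp\ge cZ^2\exp2j$ for $z<2Z$, and zero for $z>2Z$. The mean time in the layer is therefore $O(\exp(-j))$ per visit.

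Since escape is impossible, the limit of $q_*(I(z))$ is nonnegative. So (28) bounds the mass of the layer by

$$C\sum_{j\ge0}\frac{\exp(-j)}{S'(\ln Z+j)}\le\frac{C'}{S'(\ln Z)}.$$

For the lower bound, divide $z$ and $p$ by $Z$, $w$ by $Z^3$ and $s$ by $Z^2$. As $Z\to\infty$, the rescaled function $z(w)$ in (14) converges to that of a parabola, uniformly on bounded sets. By (15), the accessibility argument is uniform in $Z$. For $D'$ large enough, each visit to $\ln Z$ thus contains a complete crossing of the layer with probability bounded below. The speed during the visit is $O(Z)$, so the crossing takes a time bounded below.

Together with (26) and (28), these two bounds give (13). The total mass is at most $C+C\sum_l1/S'(l)$, summed over large integers $l$, and is at least the sum of the masses of disjoint layers. This gives the condition of normalizability.

For the last statement of (C), use the supermartingale $N^q$ of Appendix III with $q=q_*(I_1)>0$. At large $z$ we have $\kappa\ge cz^2$ and $Y\le I_1z$, so (8) gives $Y\asymp z$ and hence $N\asymp R$. The supermartingale alone yields the upper bound in the first relation of (27) and the lower bound in the second, with $S(l)=\exp(ql)$. These are all that the upper bound in (28) requires. The mass at the level $l$ is then $O(\exp(-ql))$, which completes the proof.
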